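\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\hX}{\widehat X}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\Ei}{\mathrm{Ei}}

\title{A short proof of the functional central limit theorems\\ for non-local branching Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

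\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorems of Dean and Horton on the large, small and critical fluctuations of supercritical branching Markov processes with non-local branching and arbitrary Jordan blocks. The proof rests on three lemmas: a moment bound from Burkholder's inequality, a central limit theorem obtained by conditioning once at a fixed time, and a maximal inequality from Doob's inequality. It also gives somewhat more. Offspring moments of any order greater than two suffice, less regularity is asked of the test function, and functional convergence in the critical regime holds even when the leading eigenvalue has a non-trivial Jordan block.
\end{abstract}

\section{Introduction}\label{sec:intro}

A supercritical branching process fluctuates around its law of large numbers in one of three ways, according to whether the second eigenvalue of its mean lies above, at or below half of the first. For finitely many types this goes back to Kesten and Stigum \cite{KS} and Athreya \cite{Ath}, and functional versions are due to Janson \cite{Jan}. Spatial processes with local branching were treated in \cite{AM,RSZ14,RSZ17}. For non-local branching, Cloez and Zalduendo \cite{CZ} obtained the small and critical regimes at a single time, with a simple leading eigenvalue. Dean and Horton \cite{DH} obtained all three regimes, with functional convergence and arbitrary Jordan blocks. Related results for superprocesses and for general branching processes can be found in \cite{RSZf,Y25,Y26,KKM}.

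The purpose of this article is to give a simpler proof of the theorems of \cite{DH}, in their full generality. The original proof draws on the asymptotics of higher moments from the companion paper \cite{DH2}, on a multivariate Berry--Esseen theorem, and on estimates for products of increments in each regime. We replace these by three lemmas.
\begin{itemize}
\item \emph{One moment bound for all regimes.} Cutting a martingale into steps of unit length bounds every moment we need in terms of the first-moment semigroup. Only the second moment is ever computed.
\item \emph{One conditioning.} The whole fluctuation process, random centring included, is a sum of independent contributions from the particles alive at a fixed time $s$. We expand its characteristic function and let $s\to\infty$ last. The conditional variance is then a martingale, so no law of large numbers is needed, and degenerate covariance matrices need no separate treatment.
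\item \emph{One maximal inequality.} H\"older continuity of the mean, together with Doob's inequality, controls the paths. This is used both for almost sure convergence and for tightness.
\end{itemize}

We now describe the model. Let $E$ be a Polish space and $B(E)$ the space of bounded measurable complex functions on $E$. We write $\|\cdot\|$ for the supremum norm and for the associated operator norm. Particles move independently as copies of a c\`adl\`ag Markov process $(\xi,\mathbf P_x)$, possibly sent to a cemetery state where all functions vanish. A particle at $y$ branches at rate $\gamma(y)$. It is then replaced by $N$ children at positions $x_1,\dots,x_N\in E$, whose joint law has expectation operator $\mathcal E_y$. Let $X_t[f]$ be the sum of $f$ over the particles alive at time $t$, let $N_t=X_t[1]$, and let $(\cF_t)$ be the natural filtration. We write $\PP_x$ for the law of the process started from one particle at $x$. The first-moment semigroup is
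\[
\psi_t f(x)=\E_x\big[X_t[f]\big].
\]

To see where the three regimes come from, suppose that $\psi$ has simple leading eigenvalues $\lambda_1>\lambda_2$, and that $f$ has no component along the first. The noise created during one unit of time around $t-j$ has variance of order $\e^{\lambda_1(t-j)}$. By time $t$ the semigroup has multiplied this variance by $\e^{2\lambda_2j}$. The sum over $j$ is dominated by the first generations if $2\lambda_2>\lambda_1$ (the \emph{large} regime) and by the recent past if $2\lambda_2<\lambda_1$ (the \emph{small} regime). If $2\lambda_2=\lambda_1$ (the \emph{critical} regime), all times contribute equally. The limits are, respectively, a martingale limit, a mixture of stationary Gaussian processes and a mixture of Brownian motions. Lemma \ref{lem:mom} below is this calculation in $L^q$.

Section \ref{sec:results} contains the assumptions and the theorems. Section \ref{sec:disc} compares them with \cite{DH} and records the sources of the ideas. The proofs are in Section \ref{sec:proofs}, and the appendix collects some standard facts.

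\section{Main results}\label{sec:results}

\subsubsection*{Spectral assumption}

\begin{itemize}
\item[(H1)] There are distinct numbers $\lambda_1,\dots,\lambda_m$, with $\lambda_1>0$ and $\lambda_1>\re\lambda_2\ge\dots\ge\re\lambda_m$, and bounded projections $\Phi_i$ of $B(E)$ onto finite-dimensional subspaces $A_i$, with the following properties. The $\Phi_i$ commute with $\psi$, and $\Phi_i\Phi_j=0$ for $i\ne j$. On $A_i$ we have $\psi_t=\e^{(\lambda_i+\cN)t}$, where $\cN$ is nilpotent on each $A_i$. Finally,
\[
t\,\e^{-\re\lambda_mt}\Big\|\psi_t-\sum_{i=1}^m\psi_t\Phi_i\Big\|\to0,\qquad t\to\infty.
\]
\end{itemize}
Let $p_1$ be the least integer such that $\cN^{p_1}=0$ on $A_1$, and put
\[
\lambda=\lambda_1,\qquad d=p_1-1,\qquad \rho(t)=(1+t)^d\e^{\lambda t},\qquad Q=\frac{1}{d!}\,\cN^d\Phi_1 .
\]
Call $\lambda_i$ \emph{large}, \emph{critical} or \emph{small} if $2\re\lambda_i$ is greater than, equal to or less than $\lambda$. The large eigenvalues are $\lambda_1,\dots,\lambda_{m_L}$. Set
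\[
A_L=\bigoplus_{i\le m_L}A_i,\qquad f_1=\sum_{i\le m_L}\Phi_if,\qquad f_2=f-f_1,
\]
and let $B_S$ be the space of $f\in B(E)$ with $\Phi_if=0$ for every critical $\lambda_i$. Thus $B_S=B(E)$ if there is no critical eigenvalue. On $\bigoplus_iA_i$, the operator $\psi_t$ is defined for all real $t$. Since $\overline{\psi_tf}=\psi_t\bar f$ and the expansion in (H1) is unique, complex conjugation permutes the eigenvalues and their projections.

\subsubsection*{Branching and moment assumptions}

\begin{itemize}
\item[(H2)] The branching rate $\gamma$ is bounded.
\item[(M$q$)] $\sup_{y\in E}\mathcal E_y[N^q]<\infty$.
\end{itemize}
Here $q\ge2$ is a real number. Under these assumptions,
\[
V[f,g](y)=\gamma(y)\,\mathcal E_y\Big[\sum_{i\ne j}f(x_i)g(x_j)\Big]
\]
defines a bounded bilinear map on $B(E)$. Covariances are also taken to be bilinear, and $\Cov_\cdot$ denotes a covariance as a function of the starting point.

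\subsubsection*{Regularity assumptions}

The pathwise statements in \cite{DH} concern a class $C_\psi(E)$. A function $f\in B(E)$ belongs to it if, for some even $k\ge2$, (M$2k$) holds and, uniformly in $x\in E$ and $h\le1$,
\begin{equation}\label{eq:Cpsi}
|\mathbf E_x[f(\xi_h)]-f(x)|\le Ch^{1/k},\qquad
\mathbf E_x\big[|f(\xi_h)-\mathbf E_x[f(\xi_h)]|^{\ell}\big]\le Ch\quad(\ell=k,2k).
\end{equation}
We work with the class $\cH_q$ of those $f\in B(E)$ for which $t\mapsto X_t[f]$ has a c\`adl\`ag version and
\begin{equation}\label{eq:holder}
\|\psi_hf-f\|\le Ch^\alpha\quad(0\le h\le1)\qquad\text{for some }\alpha\in(1/q,1].
\end{equation}
Pathwise statements always refer to this version, as they implicitly do in \cite{DH}. By Lemma \ref{lem:class}, every $f\in C_\psi(E)$ belongs to $\cH_q$ with $q=2k\ge4$.

\subsubsection*{Results}

Assume (H1) and (H2) throughout, and fix a starting point $x\in E$. For $g\in\bigoplus_iA_i$, the process $M_t[g]=X_t[\psi_{-t}g]$ is a martingale. We shall see that for $g\in A_L$ it is bounded in $L^q$ under (M$q$). Its limit $W[g]$ defines a random linear form $W$ on $A_L$. For $f\in B(E)$, put
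\[
\hX_t[f]=X_t[f]-W[\psi_tf_1],\qquad \Lambda[f]=W[Qf].
\]

\begin{theorem}[Large regime]\label{thm:large}
Assume (M$q$) for some $q\ge2$, and let $f\in B(E)$. Then $\e^{-\re\lambda_{m_L}t}\,\hX_t[f]\to0$ in $L^q(\PP_x)$ as $t\to\infty$. If $f\in\cH_q$, the convergence also holds $\PP_x$-almost surely.
\end{theorem}

\begin{corollary}[LLN]\label{cor:lln}
Under the same assumptions, and in the same senses, $t^{-d}\e^{-\lambda t}X_t[f]\to\Lambda[f]$.
\end{corollary}

In the next two theorems, convergence in law holds jointly with $W$ and jointly for any finite number of test functions. Conditionally on $W$, the limits $Z^f$ are jointly centred complex Gaussian processes with $\overline{Z^f}=Z^{\bar f}$. Their law is therefore determined by $\E[Z^f(r)Z^g(t)\mid W]$.

For $f,g\in B_S$ and $\tau\ge0$, let $f_1^{(\tau)}=\e^{\lambda\tau/2}\psi_{-\tau}f_1$ and
\begin{align*}
\cC^{(1)}_\tau(f,g)&=\int_0^\infty\e^{\lambda s}\Lambda\big[V[\psi_{-s}f_1^{(\tau)},\psi_{-s}g_1]\big]\dd s-\Lambda\big[f_1^{(\tau)}g_1\big],\\
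\cC^{(2)}_\tau(f,g)&=\e^{-\lambda\tau}\Lambda\big[\Cov_\cdot\big(X_\tau[f_1^{(\tau)}],X_\tau[g_2]\big)\big],\\
\cC^{(3)}_\tau(f,g)&=\e^{-\lambda\tau/2}\Big(\Lambda[f_2\,\psi_\tau g_2]+\int_0^\infty\e^{-\lambda s}\Lambda\big[V[\psi_sf_2,\psi_{s+\tau}g_2]\big]\dd s\Big).
\end{align*}

\begin{theorem}[Small regime]\label{thm:small}
Assume (M$q$) for some $q>2$, and that $m_L<m$. For $f\in B_S$, the processes
\[
Y_n^f(t)=n^{-d/2}\e^{-\lambda(n+t)/2}\,\hX_{n+t}[f],\qquad t\ge0,
\]
converge in finite-dimensional distributions as $n\to\infty$ to $Z_S^f$, where, for $r\le t$,
\[
\E[Z_S^f(r)Z_S^g(t)\mid W]=\cC^{(1)}_{t-r}(f,g)-\cC^{(2)}_{t-r}(f,g)+\cC^{(3)}_{t-r}(f,g).
\]
If also $f\in\cH_q$, the convergence holds in $\mathbb D[0,\infty)$ with the $J_1$ topology.
\end{theorem}

Let $\Ei$ be the set of $f\in B(E)$ such that $\Phi_if\ne0$ for at most one critical $\lambda_i$. If there is such an $i$, put $f^\circ=\Phi_if$ and $\lambda_f=\lambda_i$, and let $p_f$ be the least integer with $\cN^{p_f}f^\circ=0$. Otherwise put $f^\circ=0$, $\lambda_f=\lambda/2$ and $p_f=1$. In both cases, let
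\[
f^*=\cN^{p_f-1}f^\circ,\qquad \sigma_f=p_f+\frac{d-1}2=\frac{2p_f+p_1-2}{2}.
\]

\begin{theorem}[Critical regime]\label{thm:crit}
Assume (M$q$) for some $q>2$, and that $m_L<m$. For $f\in\Ei$, the processes
\[
Y_n^f(t)=n^{-\sigma_f}\e^{-\lambda_fnt}\,\hX_{nt}[f],\qquad t\ge0,
\]
converge in finite-dimensional distributions as $n\to\infty$ to $Z_C^f$, where, for $r\le t$,
\[
\E[Z_C^f(r)Z_C^g(t)\mid W]=\mathbf 1_{\lambda_f=\bar\lambda_g}\,\Lambda\big[V[f^*,g^*]\big]\int_0^r\frac{v^d(r-v)^{p_f-1}(t-v)^{p_g-1}}{(p_f-1)!\,(p_g-1)!}\dd v.
\]
If also $f\in\cH_q$, the convergence holds in $\mathbb D[0,\infty)$ with the $J_1$ topology.
\end{theorem}

\begin{remark}
The condition $m_L<m$ holds in the small regime of \cite{DH}, and it is automatic when a critical eigenvalue exists. We use it only to obtain \eqref{eq:spec4} below, which could be assumed instead.
\end{remark}

\section{Discussion}\label{sec:disc}

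\subsubsection*{Comparison with the statements of Dean and Horton}

The results of \cite{DH} are written in a Jordan basis $\varphi_{i,j}^{(k)}$ with coordinate maps $\tilde\varphi_{i,j}^{(k)}$. Their martingale limits are $W_{i,j}^{(k)}(x)=W[\varphi_{i,j}^{(k)}]$, and
\[
W[\psi_tf_1]=\sum_{i\le m_L}\sum_{j,k}\tilde\varphi_{i,j}^{(k)}[\e^{(\lambda_i+\cN)t}f]\,W_{i,j}^{(k)}(x),\qquad
\Lambda[f]=\frac1{(p_1-1)!}\sum_k\tilde\varphi_{1,1}^{(k)}[\cN^{p_1-1}f]\,W_{1,1}^{(k)}(x).
\]
With this dictionary and Lemma \ref{lem:class}, the results above contain Theorems 2.2, 2.3, 2.6, 2.7, 2.9 and 2.10 and Corollary 2.4 of \cite{DH}. One misprint should be noted. In \cite{DH}, the last term of $\cC^{(1)}$ appears without the operator $\cN^{p_1-1}$. This makes no difference when $p_1=1$. When $p_1>1$ the operator is needed, since without it the covariance would depend on the choice of Jordan basis.

Our statements are stronger in three respects. The central limit theorems need (M$q$) for some $q>2$ in place of (M4). The second condition in \eqref{eq:Cpsi} plays no part in the estimates. Finally, the hypothesis $p_1=1$, under which \cite{DH} proves functional convergence in the critical regime, is removed.

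\subsubsection*{Origins of the method}

The ingredients all have precedents. Martingale decompositions of branching fluctuations are used in \cite{AK,Jan}. Splitting the population at an intermediate time is the classical route to a central limit theorem, see \cite{Ath,AM,RSZ14,RSZ17}, and it is also used in \cite{CZ,DH,Y26}. That the limiting variance is a leading eigenfunction, as a function of the starting point, is noted in \cite{CZ}. The decomposition \eqref{eq:orth} is taken from \cite{DH}. Lemma \ref{lem:max} adapts to continuous time the dyadic extension of Doob's inequality due to Merlev\`ede and Peligrad \cite[Section 2]{MP}. Deducing tightness of martingales from their finite-dimensional limits, as we do in Section \ref{sec:small}, is an idea of Loynes \cite{Loy} and Aldous \cite{Ald}. The contribution here is the way these are combined, and no result from these papers is assumed.

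\section{Proofs of the main results}\label{sec:proofs}

We assume (M$q$) for some $q\ge2$. For a functional $U$ of the process, write $\|U\|_q=\sup_y\E_y[|U|^q]^{1/q}$. Constants $C$ never depend on the time variables, on $n$ or on the starting point. They may depend on a fixed horizon $T$, and on a test function unless its norm is displayed. Suprema over time are taken over an arbitrary countable set, so that Doob's inequalities need no path regularity. For c\`adl\`ag processes this is no restriction.

\subsection{Common estimates}

The operators $R_t=\psi_t(I-\sum_i\Phi_i)$ satisfy $R_{s+t}=R_sR_t$, and they are locally bounded by Lemma \ref{lem:basic}. By (H1), $\|R_t\|<\e^{\re\lambda_mt}$ for some $t>0$. Iterating gives $\|R_t\|\le C\e^{\beta t}$ for some $\beta<\re\lambda_m$. Hence, for a sufficiently small $\eta>0$ and all $t\ge0$,
\begin{align}
&\|\psi_t\|\le C\rho(t),\qquad \lim_{u\to\infty}\|\psi_u/\rho(u)-Q\|=0,\qquad \psi_tQ=Q\psi_t=\e^{\lambda t}Q,\label{eq:spec1}\\
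&\|\psi_{-t}g\|\le C\e^{-(\lambda/2+\eta)t}\|g\|\qquad\text{for }g\in A_L,\label{eq:spec2}\\
&\|\psi_tf_2\|\le C\e^{(\re\lambda_{m_L}-\eta)t}\|f\|\qquad\text{for }f\in B(E),\label{eq:spec3}\\
&\|\psi_tf_2\|\le C\e^{(\lambda/2-\eta)t}\|f\|\qquad\text{for }f\in B_S,\text{ if }m_L<m.\label{eq:spec4}
\end{align}
Being a norm limit of kernels, $Q$ is a kernel, so it commutes with integrals in time. We shall often use that $\rho(s+t)\le\rho(s)\rho(t)$, and that $\rho(t-s)\le\e^{-\lambda s}\rho(t)$ for $s\le t$.

\begin{lemma}[Moments]\label{lem:mom}
For $f\in B(E)$ and $0\le r\le t$, with $j$ running over integers,
\begin{equation}\label{eq:incr}
\big\|X_t[f]-X_r[\psi_{t-r}f]\big\|_q^2\le C\sum_{0\le j<t-r}\rho(t-j)\|\psi_jf\|^2.
\end{equation}
The martingales $M[g]$, $g\in A_L$, are bounded in the norm $\|\cdot\|_q$, and
\begin{equation}\label{eq:mom}
\|\hX_t[f]\|_q^2\le C\rho(t)\Big(\|f\|^2+\sum_{0\le j\le t}\e^{-\lambda j}\|\psi_jf_2\|^2\Big).
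\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa(t)=\sup_{s\le t}\|N_s\|_q/\rho(s)$, which is finite by Lemma \ref{lem:basic}. For $h\le1$, conditionally on $\cF_s$, the variable $X_{s+h}[g]-X_s[\psi_hg]$ is a sum of $N_s$ independent centred terms, each of $L^q$ norm at most $C\|g\|$. Burkholder's inequality \eqref{eq:burk}, applied conditionally, gives
\[
\big\|X_{s+h}[g]-X_s[\psi_hg]\big\|_q^2\le C\|g\|^2\|N_s\|_{q/2}\le C\kappa(s)\rho(s)\|g\|^2 .
\]
Now cut the martingale $(X_s[\psi_{t-s}f])_{r\le s\le t}$ at the times $t-1,t-2,\dots$ and apply \eqref{eq:burk} again. This proves \eqref{eq:incr} with $C\kappa(t)$ in place of $C$. Taking $r=0$ and $f=1$, and using $\|\psi_j\|\le C\e^{-\lambda(t-j)}\rho(t)$, we get
\[
\|N_t\|_q\le C\rho(t)+C\rho(t)\Big(\kappa(t)\sum_{0\le j<t}\rho(t-j)\e^{-2\lambda(t-j)}\Big)^{1/2}.
\]
The sum is bounded, so $\kappa(t)\le C+C\kappa(t)^{1/2}$. Hence $\kappa$ is bounded and \eqref{eq:incr} holds.

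Applied to $f=\psi_{-t}g$ with $g\in\bigoplus_iA_i$, the bound \eqref{eq:incr} reads
\begin{equation}\label{eq:mart}
\|M_t[g]-M_r[g]\|_q^2\le C\sum_{0\le j<t-r}\rho(t-j)\|\psi_{-(t-j)}g\|^2 .
\end{equation}
For $g\in A_L$ this is bounded, by \eqref{eq:spec2}, so $W[g]$ exists. Next, $\hX_t[f_1]$ is the limit of $M_t[\psi_tf_1]-M_{t+k}[\psi_tf_1]$ as the integer $k$ tends to infinity. Therefore
\[
\|\hX_t[f_1]\|_q^2\le C\sum_{k\ge1}\rho(t+k)\|\psi_{-k}f_1\|^2\le C\rho(t)\|f\|^2 .
\]
Finally, $\hX_t[f_2]=X_t[f_2]$. By \eqref{eq:incr} with $r=0$, its squared distance from its mean $\psi_tf_2$ is bounded by the right-hand side of \eqref{eq:mom}. So is $\|\psi_tf_2\|^2\le C\|\psi_{\lfloor t\rfloor}f_2\|^2$.
\end{proof}

In particular, the norm $|W|$ of the linear form $W$ belongs to $L^q$, and $\E_y[\hX_t[f]]=\psi_tf_2(y)$. Moreover, if $m_L<m$, then \eqref{eq:mom} and \eqref{eq:spec4} give
\begin{equation}\label{eq:momS}
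\|\hX_t[f]\|_q\le C\rho(t)^{1/2}\|f\|,\qquad f\in B_S .
\end{equation}

Let a superscript $(u)$ indicate a quantity computed from the descendants of a particle $u$ alive at time $s$, with time measured from $s$. For $g\in A_L$, letting $k\to\infty$ in $X_{s+k}[\psi_{-k}g]=\sum_uM^{(u)}_k[g]$ gives $W[\psi_sg]=\sum_uW^{(u)}[g]$. Thus $\hX$ inherits the branching property:
\begin{equation}\label{eq:add}
\hX_{s+t}[f]=\sum_u\hX^{(u)}_t[f]\qquad\text{almost surely}.
\end{equation}

\begin{lemma}[Central limit theorem]\label{lem:clt}
Let $q>2$. Consider finitely many triples $(c_j(n),t_j(n),f_j)$, with $c_j(n)\in\mathbb C$, $t_j(n)\to\infty$ and $f_j\in B(E)$, forming a collection closed under complex conjugation. Put $U^s_{j,n}=c_j(n)\hX_{t_j(n)-s}[f_j]$. Suppose that there are functions $v_{jk}$ in the range of $Q$ and a constant $C$ such that, for all $s\ge0$ and $y\in E$, as $n\to\infty$,
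\begin{equation}\label{eq:hyp}
\E_y[U^s_{j,n}]\to0,\qquad \E_y[U^s_{j,n}U^s_{k,n}]\to\e^{-\lambda s}v_{jk}(y),\qquad \limsup_n\|U^s_{j,n}\|_q\le C\e^{-\lambda s/2}.
\end{equation}
Then $(U^0_{j,n})_j$ converges in law under $\PP_x$, jointly with $W$, to a vector $G$ which, given $W$, is centred Gaussian with $\E[G_jG_k\mid W]=W[v_{jk}]$.
\end{lemma}

\begin{proof}
We may assume that $q\le3$. Let $S_n^s$ be a fixed real linear combination of the real and imaginary parts of the $U^s_{j,n}$. Then $\E_y[(S_n^s)^2]\to\e^{-\lambda s}v(y)$, where $v\ge0$ is the corresponding combination of the $v_{jk}$. Write $\phi_n^s(y)=\E_y[\e^{\ii S_n^s}]$. We have $|\e^{\ii z}-1-\ii z+z^2/2|\le|z|^q$ for real $z$, and $|\e^{-z}-1+z|\le z^2$ for $z\ge0$. So \eqref{eq:hyp} gives
\[
\limsup_n\big|\phi_n^s(y)-\exp\big(-\tfrac12\e^{-\lambda s}v(y)\big)\big|\le C\e^{-q\lambda s/2}.
\]
By \eqref{eq:add}, for large $n$, $\E_x[\e^{\ii S_n^0}\mid\cF_s]$ is the product of the values of $\phi_n^s$ at the $N_s$ particles alive at time $s$. Also $\e^{-\lambda s}X_s[v]=M_s[v]$, because $v$ is in the range of $Q$. Now use $|\prod a_u-\prod b_u|\le\sum|a_u-b_u|$, valid in the unit disc, and the reverse Fatou lemma:
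\[
\limsup_n\E_x\Big|\E_x[\e^{\ii S_n^0}\mid\cF_s]-\e^{-M_s[v]/2}\Big|\le C\e^{-q\lambda s/2}\,\E_x[N_s]\le C\e^{-q\lambda s/2}\rho(s).
\]
As $s\to\infty$, the right-hand side tends to $0$ because $q>2$, and $M_s[v]\to W[v]\ge0$. Hence
\[
\E_x[\mathbf 1_A\,\e^{\ii S_n^0}]\to\E_x[\mathbf 1_A\,\e^{-W[v]/2}]
\]
for all $A\in\bigcup_s\cF_s$, and by approximation for all $A\in\cF_\infty$. This gives convergence of the joint characteristic function of $W$ and $(U^0_{j,n})_j$.
\end{proof}

\begin{lemma}[Maximal inequality]\label{lem:max}
Let $H$ be a $\psi$-invariant subspace of $B(E)$, and let $f\in H$ satisfy \eqref{eq:holder}. Let $0\le a<b\le a+1$, and suppose that $\|\hX_t[g]\|_q\le K\|g\|$ for all $g\in H$ and $t\in[a,b]$. Then
\[
\Big\|\sup_{a\le t\le b}\big|\hX_t[f-\psi_{b-t}f]\big|\Big\|_q\le CK(b-a)^\alpha,\qquad
\Big\|\sup_{a\le t\le b}\big|\hX_t[f]\big|\Big\|_q\le CK .
\]
\end{lemma}

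\begin{proof}
Let $g\in H$ and $[u,v]\subseteq[a,b]$. For $t\in[u,v]$,
\begin{equation}\label{eq:almostmart}
\hX_t[\psi_{v-t}g]=X_t[\psi_{v-t}g]-W[\psi_vg_1]
\end{equation}
is a martingale in $t$ plus a term that does not depend on $t$. Subtracting the value at $u$ and applying Doob's inequality, we obtain
\begin{equation}\label{eq:doob}
\Big\|\sup_{u\le t\le v}\big|\hX_t[\psi_{v-t}g]\big|\Big\|_q\le CK\|g\|.
\end{equation}
Divide $[a,b]$ into $2^j$ intervals of length $h_j=2^{-j}(b-a)$, and let $t_j$ be the first of their right endpoints that is at least $t$. Then $t_0=b$, $t_j\downarrow t$ and $t_{j-1}-t_j\in\{0,h_j\}$. Telescoping gives the norm-convergent series
\[
\psi_{b-t}f-f=\sum_{j\ge1}\mathbf 1_{t_{j-1}\ne t_j}\;\psi_{t_j-t}\big(\psi_{h_j}f-f\big).
\]
Apply the bounded linear form $\hX_t$. To the $j$th term apply \eqref{eq:doob}, with $g=\psi_{h_j}f-f$, on each of the $2^j$ intervals. The $L^q$ norm of a maximum of $2^j$ variables is at most $2^{j/q}$ times the largest of their norms. The first supremum in the lemma therefore has norm at most
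\[
CK\sum_{j\ge1}2^{j/q}h_j^\alpha\le CK(b-a)^\alpha,
\]
since $\alpha>1/q$. The second bound follows from the first and \eqref{eq:doob}.
\end{proof}

\subsection{Large regime}

\begin{proof}[Proof of Theorem \ref{thm:large} and Corollary \ref{cor:lln}]
By \eqref{eq:mom} and \eqref{eq:spec3}, there is $\theta<\re\lambda_{m_L}$ such that $\|\hX_t[g]\|_q\le C\e^{\theta t}\|g\|$ for all $g\in B(E)$. This proves convergence in $L^q$. If $f\in\cH_q$, Lemma \ref{lem:max} with $H=B(E)$ gives
\[
\sum_{k\ge0}\Big\|\sup_{k\le t\le k+1}\e^{-\re\lambda_{m_L}t}\big|\hX_t[f]\big|\Big\|_q\le C\sum_{k\ge0}\e^{(\theta-\re\lambda_{m_L})k}<\infty,
\]
which proves almost sure convergence. The corollary follows because $X_t[f]=\hX_t[f]+W[\psi_tf_1]$, and $\psi_tf_1/\rho(t)\to Qf$ in the finite-dimensional space $A_L$.
\end{proof}

\subsection{Small regime}\label{sec:small}

\begin{proof}[Proof of Theorem \ref{thm:small}]
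\emph{Step 1: finite-dimensional distributions.} We apply Lemma \ref{lem:clt} to finitely many variables $Y_n^f(t)$ and their conjugates $Y_n^{\bar f}(t)$. The shifted variables are $\e^{-\lambda s/2}(1-s/n)^{d/2}Y^f_{n-s}(t)$, so it is enough to check \eqref{eq:hyp} for $s=0$, with $n$ real. The first condition follows from \eqref{eq:spec4} and the third from \eqref{eq:momS}.

For the second, let $r\le t$, $\tau=t-r$ and $u=n+r$. Put $\tilde f=\psi_{-\tau}f_1$ and $\Delta[h]=X_{u+\tau}[h]-X_u[\psi_\tau h]$. Then
\begin{equation}\label{eq:orth}
\begin{aligned}
\hX_u[f]&=X_u[f_2]-\Delta[\tilde f]+\hX_{u+\tau}[\tilde f],\\
\hX_{u+\tau}[g]&=X_u[\psi_\tau g_2]+\Delta[g_2]+\hX_{u+\tau}[g_1].
\end{aligned}
\end{equation}
In each line, the first term is $\cF_u$-measurable, the second is $\cF_{u+\tau}$-measurable and centred given $\cF_u$, and the third is centred given $\cF_{u+\tau}$. Terms in different columns are thus orthogonal. By the branching property and \eqref{eq:add},
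\begin{align*}
\E_\cdot\big[\hX_u[f]\hX_{u+\tau}[g]\big]
={}&\E_\cdot\big[X_u[f_2]X_u[\psi_\tau g_2]\big]-\psi_u\big[\Cov_\cdot(X_\tau[\tilde f],X_\tau[g_2])\big]\\
&+\psi_{u+\tau}\big[\Cov_\cdot(W[\tilde f],W[g_1])\big].
\end{align*}
Divide by $\rho(u)$ and let $u\to\infty$, using \eqref{eq:spec1}. By the second moment formula \eqref{eq:two} and dominated convergence, which \eqref{eq:spec4} justifies, the first term tends to
\[
Q[f_2\,\psi_\tau g_2]+\int_0^\infty\e^{-\lambda s}Q\big[V[\psi_sf_2,\psi_{s+\tau}g_2]\big]\dd s .
\]
The other two tend to $-Q[\Cov_\cdot(X_\tau[\tilde f],X_\tau[g_2])]$ and $\e^{\lambda\tau}Q[\Cov_\cdot(W[\tilde f],W[g_1])]$. To evaluate the last, apply \eqref{eq:two} to $\E_\cdot[M_k[\tilde f]M_k[g_1]]$ and let $k\to\infty$, using \eqref{eq:spec2}:
\[
\Cov_\cdot(W[\tilde f],W[g_1])=\int_0^\infty\psi_s\big[V[\psi_{-s}\tilde f,\psi_{-s}g_1]\big]\dd s-\tilde fg_1 .
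\]
The normalising factor in $Y_n^f(r)Y_n^g(t)$ is asymptotic to $\e^{-\lambda\tau/2}/\rho(u)$, and $Q\psi_s=\e^{\lambda s}Q$. Hence $\E_\cdot[Y_n^f(r)Y_n^g(t)]$ converges to $\cC^{(1)}_\tau-\cC^{(2)}_\tau+\cC^{(3)}_\tau$ with $Q$ in place of $\Lambda$. Lemma \ref{lem:clt} now gives the first assertion.

\medskip
\emph{Step 2: tightness.} Let $f\in B_S\cap\cH_q$ and $c_n=n^{-d/2}\e^{-\lambda n/2}$. It suffices to verify the criterion \eqref{eq:tight} for $U_n(t)=\e^{\lambda t/2}Y_n^f(t)=c_n\hX_{n+t}[f]$. Fix $a\le T$ and $b=a+\delta$ with $\delta\le1$. For $t\in[a,b]$, write $U_n(t)-U_n(a)=D_n(t)+J_n(t)-J_n(a)$, where
\[
D_n(t)=c_n\big(\hX_{n+t}[\psi_{b-t}f]-\hX_{n+a}[\psi_\delta f]\big),\qquad J_n(t)=c_n\hX_{n+t}[f-\psi_{b-t}f].
\]
By \eqref{eq:momS} and Lemma \ref{lem:max} with $H=B_S$,
\begin{equation}\label{eq:J}
\PP_x\Big(\sup_{a\le t\le b}|J_n(t)|>\varepsilon\Big)\le C\varepsilon^{-q}\delta^{\alpha q}.
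\end{equation}

By \eqref{eq:almostmart}, $D_n$ is a martingale, with $D_n(b)=c_n(X_{n+b}[f]-X_{n+a}[\psi_\delta f])$. Let $w=\Cov_\cdot(X_\delta[f],X_\delta[\bar f])$. Then $\E_\cdot|D_n(b)|^2=c_n^2\psi_{n+a}w\to\e^{\lambda a}Qw$. By \eqref{eq:two}, \eqref{eq:spec1} and \eqref{eq:holder},
\[
Qw=Q\big[\psi_\delta[|f|^2]-|\psi_\delta f|^2\big]+O(\delta)=Q\big[\e^{\lambda\delta}|f|^2-|\psi_\delta f|^2\big]+O(\delta)=O(\delta^\alpha)
\]
in the supremum norm. Now $D_n(b)$ is a linear combination of $Y_n^f(b)$ and $Y_n^{\psi_\delta f}(a)$. By Step 1, it converges in law to a variable $G$ which, given $W$, is centred Gaussian with
\[
\E[|G|^2\mid W]=\e^{\lambda a}W[Qw]\le C|W|\delta^\alpha .
\]
Since $|W|\in L^q$, it follows that $\E|G|^{2q}\le C\delta^{\alpha q}$. Apply Doob's inequality to the submartingale $(|D_n|-\varepsilon)_+$. As $D_n(b)$ is bounded in $L^2$, we may pass to the limit in the expectation:
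\[
\limsup_n\PP_x\Big(\sup_{a\le t\le b}|D_n(t)|>2\varepsilon\Big)\le\varepsilon^{-1}\E\big[(|G|-\varepsilon)_+\big]\le\varepsilon^{-2q}\,\E|G|^{2q}\le C\varepsilon^{-2q}\delta^{\alpha q}.
\]
Together with \eqref{eq:J}, this gives \eqref{eq:tight} with exponent $\alpha q>1$.
\end{proof}

\subsection{Critical regime}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Write $f'=f-f^\circ\in B_S$, so that $\hX_t[f]=X_t[f^\circ]+\hX_t[f']$.

\medskip
\emph{Step 1: finite-dimensional distributions.} Since $Y_n^f(0)\to0$, we consider only positive times. We apply Lemma \ref{lem:clt} to variables of the form $n^{-\sigma_f}\e^{-\lambda_fnt}\hX_{nt-s}[f]$. By \eqref{eq:spec4}, $\|\psi_uf_2\|\le C(1+u)^{p_f-1}\e^{\lambda u/2}$. So \eqref{eq:mom} gives $\|\hX_u[f]\|_q\le C(1+u)^{\sigma_f}\e^{\lambda u/2}$. These two bounds yield the first and third conditions in \eqref{eq:hyp}.

For the second condition we may replace $f,g$ by $f^\circ,g^\circ$, since by \eqref{eq:momS} the error in each normalised variable is $O(n^{-1/2})$ in $L^q$. Let $0<r\le t$, $r_n=nr-s$ and $t_n=nt-s$. By the Markov property and \eqref{eq:two},
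\[
\E_\cdot\big[X_{r_n}[f^\circ]X_{t_n}[g^\circ]\big]=\psi_{r_n}[f^\circ\,\psi_{t_n-r_n}g^\circ]+\int_0^{r_n}\psi_u\big[V[\psi_{r_n-u}f^\circ,\psi_{t_n-u}g^\circ]\big]\dd u .
\]
Multiply by $n^{-\sigma_f-\sigma_g}\e^{-\lambda_fnr-\lambda_gnt}$. The first term becomes $O(n^{-p_f})$. In the second, substitute $u=nv$ and define the real number $\omega$ by $\ii\omega=\lambda-\lambda_f-\lambda_g$. This term becomes
\[
\e^{-(\lambda_f+\lambda_g)s}\int_0^{r_n/n}\e^{\ii\omega nv}\,\frac{\psi_{nv}}{n^d\e^{\lambda nv}}\bigg[V\Big[\frac{\e^{(r_n-nv)\cN}f^\circ}{n^{p_f-1}},\frac{\e^{(t_n-nv)\cN}g^\circ}{n^{p_g-1}}\Big]\bigg]\dd v .
\]
Apart from the factor $\e^{\ii\omega nv}$, the integrand is uniformly bounded and converges, for $0<v<r$, to
\[
\frac{v^d(r-v)^{p_f-1}(t-v)^{p_g-1}}{(p_f-1)!\,(p_g-1)!}\,Q\big[V[f^*,g^*]\big].
\]
If $\omega\ne0$, the integral tends to $0$ by dominated convergence and the Riemann--Lebesgue lemma. The case $\omega=0$ is exactly $\lambda_f=\bar\lambda_g$, and the prefactor is then $\e^{-\lambda s}$. Lemma \ref{lem:clt} gives the first assertion.

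\medskip
\emph{Step 2: tightness.} Let $f\in\Ei\cap\cH_q$. The map $h\mapsto\psi_hf^\circ$ is smooth, so $f'$ satisfies \eqref{eq:holder}. Use \eqref{eq:momS} and Lemma \ref{lem:max}, with $H=B_S$, on each interval $[k,k+1]$:
\[
\E_x\Big[\sup_{t\le T}\big|n^{-\sigma_f}\e^{-\lambda_fnt}\hX_{nt}[f']\big|^q\Big]\le Cn^{-q\sigma_f}\sum_{0\le k\le nT}(1+k)^{qd/2}\le Cn^{1-q/2}\to0 .
\]
The rest of $Y_n^f$ is a combination of martingales with polynomial coefficients:
\[
n^{-\sigma_f}\e^{-\lambda_fnt}X_{nt}[f^\circ]=\sum_{j=0}^{p_f-1}\frac{t^j}{j!}\,U_{j,n}(t),\qquad U_{j,n}(t)=n^{j-\sigma_f}M_{nt}[\cN^jf^\circ].
\]
Here $U_{j,n}(0)\to0$, and $\rho(u)\|\psi_{-u}\cN^jf^\circ\|^2\le C(1+u)^{2(\sigma_f-j)-1}$. For $a\le T$ and $\delta\le1$, the bound \eqref{eq:mart} therefore gives
\[
\|U_{j,n}(a+\delta)-U_{j,n}(a)\|_q^2\le C(\delta+1/n).
\]
By Doob's inequality, each $U_{j,n}$ satisfies \eqref{eq:tight} with exponent $q/2>1$. Hence $(Y_n^f)$ is asymptotically equicontinuous, as defined in the appendix, and the theorem follows.
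\end{proof}

\appendix
\section{Useful results}

We quote two textbook results. The first is Burkholder's square function inequality \cite[Theorem 2.10]{HH}, combined with Minkowski's inequality in $L^{q/2}$. For $q\ge2$ and complex martingale differences $\zeta_1,\dots,\zeta_k$,
\begin{equation}\label{eq:burk}
\Big\|\sum_j\zeta_j\Big\|_{L^q}^2\le C_q\sum_j\|\zeta_j\|_{L^q}^2 .
\end{equation}

The second is the usual tightness criterion. Call a family $(U_n)$ of processes \emph{asymptotically equicontinuous} if $U_n(0)$ is bounded in probability and, for all $T,\varepsilon>0$,
\[
\lim_{\delta\downarrow0}\limsup_n\PP\Big(\sup\big\{|U_n(t)-U_n(r)|:\ r,t\in\mathbb Q\cap[0,T],\ |t-r|\le\delta\big\}>\varepsilon\Big)=0 .
\]
If the $U_n$ are also c\`adl\`ag, they are tight in $\mathbb D[0,\infty)$ and all limit points are continuous \cite[Proposition VI.3.26]{JS}. Joint convergence of finite-dimensional distributions then implies joint convergence in $\mathbb D[0,\infty)$. Asymptotic equicontinuity is preserved under sums and under multiplication by continuous deterministic functions. By a union bound, the displayed condition holds if there is an exponent $\theta>1$ such that, for all $a\le T$ and $\delta\le1$,
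\begin{equation}\label{eq:tight}
\limsup_n\PP\Big(\sup_{a\le t\le a+\delta}|U_n(t)-U_n(a)|>\varepsilon\Big)\le C_{\varepsilon,T}\,\delta^\theta .
\end{equation}

The next lemma is well known; see \cite{HHKP} for much more general moment formulae.

\begin{lemma}\label{lem:basic}
Under (H2) and (M$q$) with $q\ge2$, we have $\|N_t\|_q\le\e^{Ct}$ and, for $f,g\in B(E)$,
\begin{equation}\label{eq:two}
\E_x\big[X_t[f]X_t[g]\big]=\psi_t[fg](x)+\int_0^t\psi_s\big[V[\psi_{t-s}f,\psi_{t-s}g]\big](x)\dd s .
\end{equation}
\end{lemma}

\begin{proof}
Let $K_t\ge N_t$ be the number of particles born by time $t$, including the ancestor. Branching events occur at rate at most $\|\gamma\|K_t$. Since $(k+N)^q-k^q\le qk^{q-1}(1+N)^q$ for $k\ge1$, each event increases $K^q$ by at most $CK^{q-1}$ in conditional mean. If $T_j$ is the time of the $j$th event, it follows that
\[
\E_x[K_{t\wedge T_j}^q]\le1+C\int_0^t\E_x[K_{s\wedge T_j}^q]\dd s<\infty .
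\]
Gronwall's lemma and monotone convergence give $\E_x[K_t^q]\le\e^{Ct}$.

For \eqref{eq:two}, expand the product as a sum over ordered pairs of particles. The diagonal contributes $\psi_t[fg]$. Any other pair descends from two distinct children of a unique branching event. Such events occur with intensity $\gamma(y)X_s(\mathrm dy)\dd s$, and the subtrees of the children are independent given their positions. This gives the integral.
\end{proof}

\begin{lemma}\label{lem:class}
Assume (H2), and let $f\in C_\psi(E)$, with $k$ as in \eqref{eq:Cpsi}. Then $f\in\cH_{2k}$.
\end{lemma}

\begin{proof}
The initial particle follows $\xi$ until it branches, which happens before time $h\le1$ with probability at most $\|\gamma\|h$. Given that it does, the expected population at time $h$ is bounded, by Lemma \ref{lem:basic}. Hence $|\psi_hf(x)-\mathbf E_x[f(\xi_h)]|\le C\|f\|h$. So \eqref{eq:holder} holds with $\alpha=1/k>1/(2k)$.

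It remains to find a c\`adl\`ag version. Let $t_j=2^{-j}\lceil2^jt\rceil$. The process $t\mapsto X_t[\psi_{t_j-t}f]$ is a martingale on each dyadic interval of length $2^{-j}$, so almost surely it has one-sided limits along the rationals. On $[0,T]$ it differs from $X_t[f]$ by at most $C2^{-j\alpha}K_T$. Thus $X_t[f]$ also has such limits, and its right limits form a c\`adl\`ag process. By \eqref{eq:Cpsi}, $f(\xi_h)\to f(y)$ in $\mathbf P_y$-probability as $h\downarrow0$. With probability tending to one, none of the finitely many particles alive at time $t$ branches in $[t,t+h]$. Hence $X_{t+h}[f]\to X_t[f]$ in probability, and the c\`adl\`ag process is a version of $X_\cdot[f]$.
\end{proof}

\end{document}
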